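\documentclass[11pt]{article}
\usepackage[includeheadfoot,margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[mathscr]{euscript}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\deq}{\coloneqq}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eP}{\mathscr{P}}
\newcommand{\eE}{\mathscr{E}}
\newcommand{\eF}{\mathscr{F}}
\newcommand{\eG}{\mathscr{G}}
\newcommand{\eL}{\mathscr{L}}
\newcommand{\eS}{\mathscr{S}}
\newcommand{\eU}{\mathscr{U}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\bsm}{\overline{\mathsf{m}}}
\DeclareMathOperator{\mmse}{mmse}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
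\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{Optimal Constants for Expected Soft Maxima\\ of Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chu and Raginsky showed that the largest quenched free energy of a centered Gaussian process at inverse temperature $\beta$ agrees, up to unspecified universal factors, with a truncated rate-distortion integral. We prove that the best possible factors are $1/2$ and $2\sqrt2$, for every finite $\beta$. This follows from a finer pair of bounds in terms of the slope of the distortion-rate function. They hold for each prescribed law of the index, differ by a factor of at most two, and are asymptotically attained by Euclidean balls and by the Random Energy Model, respectively. At zero temperature they give a form of the majorizing measure theorem with the optimal constants $1/2$ and $1$. The lower bound comes from a decomposition of an arbitrary measure into subgaussian components. The same decomposition shows that every $1$-subgaussian random vector is dominated in convex order by twice a standard Gaussian vector.
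\end{abstract}

\tableofcontents

\section{Introduction and statement of main results}

Consider a centered Gaussian process $X=(X_t)_{t\in T}$ on a finite or countable set $T$. The majorizing measure theorem \citep{Fernique1975,Talagrand1987} determines $\Ex[\sup_t X_t]$, up to universal factors, from the metric $d(s,t)\deq(\Ex|X_s-X_t|^2)^{1/2}$. \citet{Liu2025} recast this theorem in terms of Shannon's rate-distortion function. \citet{Liu2026} and \citet{CR2026} then obtained versions at positive temperature, the former for entropic optimal transport and the latter for the soft maxima of statistical physics. These arguments lift the process to a high tensor power and apply chaining there, so they inherit the losses of chaining.

In this paper we ask how accurately rate-distortion theory predicts a soft maximum. We find the optimal constants for the free energy in the main theorem of \citet{CR2026}, and we show that a different integral of the same kind predicts the free energy within a factor of exactly two.

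\paragraph{Gaussian processes and Gibbs measures.} We assume that the diameter $\Delta$ of $(T,d)$ is positive and finite. Fix vectors $x_t$ in a Hilbert space with inner products $x_s\cdot x_t=\Ex[X_sX_t]$. When $T$ is finite, we take $x_t\in\Reals^n$ and $X_t=G\cdot x_t$, with $G$ a standard Gaussian vector. For $\mu$ in the set $\eP(T)$ of probability measures on $T$, write $\langle\mu,F\rangle\deq\sum_t\mu(t)F_t$ and $\bar x_\mu\deq\sum_t\mu(t)x_t$. The inverse temperature is $\beta>0$, and throughout the paper
\[
\eps\deq1/\beta .
\]
Following \citet{CR2026}, we define the free energy and the random Gibbs measure by
\[
\Phi_\beta(X;\mu)\deq\eps\log\langle\mu,e^{\beta X}\rangle,\qquad
\sm_{\beta,\mu}(t)\deq\frac{\mu(t)e^{\beta X_t}}{\langle\mu,e^{\beta X}\rangle},
\]
and put $\bsm_{\beta,\mu}\deq\Ex\,\sm_{\beta,\mu}$. The two expected soft maxima are the quenched free energy and the quenched Gibbs average,
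\[
\eF_\beta(X;\mu)\deq\Ex\Phi_\beta(X;\mu),\qquad \eG_\beta(X;\mu)\deq\Ex\langle\sm_{\beta,\mu},X\rangle .
\]
Suprema over $\mu$ or $\nu$ range over $\eP(T)$ unless stated otherwise.

\paragraph{Rate-distortion quantities.} We write $H$, $D(\cdot\|\cdot)$ and $I(\cdot\,;\cdot)$ for entropy, relative entropy and mutual information, all in nats; see \citet{CT2006}. Let $\tau$ be a random index with law $\nu$. Its rate-distortion function $R_\nu(\delta^2)$ is the infimum of $I(\tau;\tau')$ over $T$-valued $\tau'$ with $\Ex d^2(\tau,\tau')\le\delta^2$. Set
\[
\eS_\beta(\nu)\deq\int_0^\Delta\Big(\sqrt{R_\nu(\delta^2)}\wedge\beta\delta\Big)\dif\delta .
\]
The main result of \citet[Theorems~3 and~4]{CR2026} is
\begin{align}\label{eq:CR}
\sup_\mu\eF_\beta(X;\mu)\asymp\sup_\mu\eG_\beta(X;\mu)\asymp\sup_\nu\eS_\beta(\nu),
\end{align}
where $\asymp$ hides universal factors. Our bounds use the slope of a closely related curve. For a random element $W$ jointly distributed with $\tau$, let $\mmse(\tau|W)\deq\Ex\|x_\tau-\Ex[x_\tau|W]\|^2$.

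\begin{definition}\label{def:M}
The \emph{distortion-rate function} and the \emph{water level} of $\nu\in\eP(T)$ at rate $r\ge0$ are
\[
M_\nu(r)\deq\inf\{\mmse(\tau|W):\ \tau\sim\nu,\ I(\tau;W)\le r\},\qquad v_\nu(r)\deq-\tfrac12M_\nu'(r),
\]
where $M'_\nu$ is the right derivative of the convex function $M_\nu$.
\end{definition}

\noindent The name comes from Gaussian sources, for which $v_\nu(r)$ is the level in reverse water-filling. Finally, for finite $T$ we use the entropic version of Fernique's functional,
\begin{align}\label{eq:phi}
\phi_\beta(\nu)\deq\sup\big\{\Ex X_\tau-\eps I(G;\tau)\big\},
\end{align}
the supremum being over all couplings of $G$ with $\tau\sim\nu$. Replacing $I(G;\tau)$ by $I(X;\tau)$ gives the same value. By Lemma~\ref{lem:gibbs} below, $\sup_\nu\phi_\beta(\nu)=\sup_\mu\eF_\beta(X;\mu)$.

\paragraph{Main results: the case of finite $T$.} Our first theorem is the sharp form of \eqref{eq:CR} for the free energy.

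\begin{theorem}\label{thm:constants}
Let $T$ be finite and $0<\beta<\infty$. Then
\begin{align}\label{eq:constants}
\frac12\,\sup_\nu\eS_\beta(\nu)\le\sup_\mu\eF_\beta(X;\mu)\le2\sqrt2\,\sup_\nu\eS_\beta(\nu).
\end{align}
For each fixed $\beta$, neither constant can be improved. Moreover,
\begin{align}\label{eq:constantsG}
\sup_\mu\eF_\beta(X;\mu)\le\sup_\mu\eG_\beta(X;\mu)\le2\sqrt3\,\sup_\nu\eS_\beta(\nu).
\end{align}
\end{theorem}

\noindent Thus $\eS_\beta$ leaves an unavoidable gap of $4\sqrt2$. To reduce it, we change the functional. For $v\ge0$, let
\[
\ell_\beta(v)\deq\sqrt{v+\frac1{4\beta^2}}-\frac1{2\beta},\qquad
u_\beta(v)\deq\begin{cases}\beta v,& v\le\beta^{-2},\\ 2\sqrt v-1/\beta,& v>\beta^{-2},\end{cases}
\]
and define
\[
\eL_\beta(\nu)\deq\int_0^\infty\ell_\beta(v_\nu(r))\dif r,\qquad
\eU_\beta(\nu)\deq\int_0^\infty u_\beta(v_\nu(r))\dif r .
\]
The function $u_\beta$ is the limiting free energy per unit of entropy in the Random Energy Model (REM), and its two branches are the two phases of that model. The number $\ell_\beta(v)$ is the nonnegative root $\sigma$ of $\sigma(\sigma+\eps)=v$. We allow $\beta=\infty$, with $\eps=0$, $\ell_\infty(v)=\sqrt v$ and $u_\infty(v)=2\sqrt v$.

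\begin{theorem}\label{thm:main}
Let $T$ be finite and $0<\beta\le\infty$. For every $\nu\in\eP(T)$,
\begin{align}\label{eq:main}
\tfrac12\,\eU_\beta(\nu)\le\eL_\beta(\nu)\le\phi_\beta(\nu)\le\eU_\beta(\nu).
\end{align}
In particular, for finite $\beta$,
\begin{align}\label{eq:mainsup}
\tfrac12\sup_\nu\eU_\beta(\nu)\le\sup_\nu\eL_\beta(\nu)\le\sup_\mu\eF_\beta(X;\mu)\le\sup_\nu\eU_\beta(\nu).
\end{align}
For each fixed $\beta$, none of these inequalities can be improved by a constant factor, and the ratio $\sup_\nu\phi_\beta(\nu)/\sup_\nu\eU_\beta(\nu)$ comes arbitrarily close to both $1/2$ and $1$.
\end{theorem}

\begin{remark}
The closest earlier result is \citet[Theorem~2]{Liu2026}. It bounds $\phi_\beta(\nu)$ on both sides by an integrated rate-distortion Lagrangian, which is our $\eU_\beta$ apart from normalization and the use of self-couplings; compare \eqref{eq:mixture}. There the constants are inherited from Dudley's inequality and the majorizing measure theorem, and they also rescale the temperature.
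\end{remark}

We can also keep the reference measure $\mu$ fixed. For a measurable family $Q=(Q_s)_{s>0}$ of probability measures on the convex hull of $\{x_t\}$, define the deterministic function
\[
\Gamma_{\beta,Q}(t)\deq-\int_0^\beta\log\Big(\int e^{-s^2\|x_t-y\|^2/2}\,Q_s(\mathrm dy)\Big)\frac{\mathrm ds}{s^2}.
\]
Here $Q_s$ acts as a majorizing measure at scale $1/s$. Also let $\eE_\beta(\nu)\deq\int_0^\infty\big(\beta v_\nu(r)\wedge\sqrt{v_\nu(r)}\big)\dif r$.

\begin{theorem}\label{thm:fixed}
Let $T$ be finite and $0<\beta<\infty$. For every $\mu\in\eP(T)$,
\begin{gather}
\inf_Q\Phi_\beta\big(\tfrac12\Gamma_{\beta,Q};\mu\big)\le\eF_\beta(X;\mu)\le\inf_Q\Phi_\beta(\Gamma_{\beta,Q};\mu),\label{eq:fixedF}\\
\tfrac45\,\eE_\beta(\bsm_{\beta,\mu})\le\eG_\beta(X;\mu)\le2\,\eE_\beta(\bsm_{\beta,\mu}).\label{eq:fixedG}
\end{gather}
\end{theorem}

\paragraph{Main results: the case of countable $T$.} Passing to infinite index sets costs nothing in the constants.

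\begin{theorem}\label{thm:countable}
The inequalities \eqref{eq:constants}, \eqref{eq:constantsG} and \eqref{eq:mainsup} hold for every countable $T$ with $\Delta<\infty$.
\end{theorem}

\paragraph{The zero-temperature limit.} At $\beta=\infty$ we obtain bounds on the expected supremum.

\begin{corollary}\label{cor:zero}
For finite or countable $T$,
\begin{gather}
\frac12\sup_\nu\int_0^\infty\sqrt{2|M_\nu'(r)|}\dif r\le\Ex\Big[\sup_{t\in T}X_t\Big]\le\sup_\nu\int_0^\infty\sqrt{2|M_\nu'(r)|}\dif r,\label{eq:zero1}\\
\frac2\pi\sup_\nu\int_0^\Delta\sqrt{R_\nu(\delta^2)}\dif\delta\le\Ex\Big[\sup_{t\in T}X_t\Big]\le2\sqrt2\,\sup_\nu\int_0^\Delta\sqrt{R_\nu(\delta^2)}\dif\delta.\label{eq:zero2}
\end{gather}
For finite $T$, the right side of \eqref{eq:zero1} equals $\inf_Q\max_t\Gamma_{\infty,Q}(t)$. Both constants in \eqref{eq:zero1} and the upper constant in \eqref{eq:zero2} are optimal.
\end{corollary}

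\noindent The proof of the lower bound also yields an explicit subgaussian comparison theorem.

\begin{theorem}\label{thm:subg}
Let $\xi$ be a random vector in $\Reals^n$ with $\Ex e^{a\cdot\xi}\le e^{\|a\|^2/2}$ for all $a\in\Reals^n$. Then $\Ex f(\xi)\le\Ex f(2G)$ for every convex $f:\Reals^n\to\Reals$.
\end{theorem}

\noindent With an unspecified universal constant in place of $2$, this is due to \citet{vH2025}, who built on \citet{Liu2025}; see also \citet{ST2026}. For $n=1$ the best constant is $\sqrt{\pi/2}$ \citep{Zhang2026}. We do not claim optimality for the constants in Theorem~\ref{thm:subg}, \eqref{eq:constantsG} and \eqref{eq:fixedG}, or for $2/\pi$ in \eqref{eq:zero2}.

\paragraph{The method and its antecedents.} \citet{Zadik2026} gave a short Bayesian proof of the majorizing measure theorem, and non-Gaussian processes are treated by \citet{PZ2026}, \citet{LZ2026} and \citet{HWW2026}. To our knowledge, optimal constants have not been identified in this line of work, even at zero temperature.

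Our lower bound is obtained differently. At each scale $\sigma$ we reveal a variable $W$ that minimizes the conditional value of $\phi_\beta$ plus $\sigma I(\tau;W)$. The main point, Proposition~\ref{prop:stable}, is that minimality forces the conditional laws of $\tau$ to be subgaussian with variance proxy $\sigma(\sigma+\eps)$. Selecting a chain by penalized minimization recalls the interpolation method of \citet{vH2018}, and decompositions into concentrated components at a controlled cost in entropy appear in \citet{Austin2018} and \citet{Eldan2020}. The last step of Proposition~\ref{prop:stable} is a discrete form of Herbst's argument \citep{Ledoux2001}. Our upper bound applies the Brascamp--Lieb inequality to the conditional laws of an entropic coupling, as \citet{CP2023} did for a different purpose; a function of the same form as $\ell_\beta$ occurs in their Hessian bounds.

\paragraph{Organization.} Section~\ref{sec:prelims} collects standard facts in the form we need. Section~\ref{sec:finite} proves all the inequalities for finite $T$, and Section~\ref{sec:countable} passes to countable $T$. The assertions of optimality are proved by the examples of Section~\ref{sec:examples}. Appendix~\ref{app} contains an elementary integral inequality.

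\section{Preliminaries}\label{sec:prelims}

We repeatedly use the Gibbs variational principle
\begin{align}\label{eq:DV}
\log\langle\mu,e^F\rangle=\max_\rho\{\langle\rho,F\rangle-D(\rho\|\mu)\},
\end{align}
whose maximizer is $\rho\propto e^F\mu$, and the identity
\begin{align}\label{eq:golden}
\Ex D(P_{A|W}\|\mu)=I(A;W)+D(P_A\|\mu),
\end{align}
valid for random elements $A,W$ of Borel spaces.

\subsection{Subgaussian measures}

We say that $\nu\in\eP(T)$ has \emph{variance proxy} $\kappa$ if
\[
\log\sum_t\nu(t)e^{b\cdot x_t}\le b\cdot\bar x_\nu+\frac\kappa2\|b\|^2\qquad\text{for all }b.
\]
By Hoeffding's lemma, every $\nu$ has variance proxy $\Delta^2/4$. If $\nu$ has variance proxy $\kappa$, then $x_\tau$ has variance at most $\kappa$ in each direction when $\tau\sim\nu$. Moreover, \eqref{eq:DV} with $F_t=b\cdot x_t$ and $b=(\bar x_\rho-\bar x_\nu)/\kappa$ gives
\begin{align}\label{eq:T1}
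\|\bar x_\rho-\bar x_\nu\|^2\le2\kappa D(\rho\|\nu)\qquad\text{for all }\rho\in\eP(T).
\end{align}

\subsection{The distortion-rate function}

In this subsection $T$ may be countable. For $a>0$, define the Lagrangian
\begin{align}\label{eq:K}
K_\nu(a)\deq\inf_W\big\{aI(\tau;W)+\tfrac12\mmse(\tau|W)\big\}=\inf_{r\ge0}\big\{ar+\tfrac12M_\nu(r)\big\}.
\end{align}

\begin{lemma}\label{lem:M}
The function $v_\nu$ is nonnegative, bounded, nonincreasing and right-continuous, and
\begin{align}\label{eq:MK}
M_\nu(r)=2\int_r^\infty v_\nu(y)\dif y,\qquad K_\nu(a)=\int_0^\infty(v_\nu(r)\wedge a)\dif r .
\end{align}
For $0<\beta\le\infty$,
\begin{align}\label{eq:mixture}
\eL_\beta(\nu)=\frac14\int_0^\infty\frac{K_\nu(a)}{(a+\eps^2/4)^{3/2}}\dif a,\qquad
\eU_\beta(\nu)=\int_0^\beta K_\nu(s^{-2})\dif s .
\end{align}
If $(\tau,\tau')$ is a coupling of $\nu$ and $\nu'$ with $\Ex d^2(\tau,\tau')\le\eta^2$, then
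\begin{align}\label{eq:Mcont}
\big|\sqrt{M_\nu(r)}-\sqrt{M_{\nu'}(r)}\big|\le\eta\qquad\text{for all }r\ge0.
\end{align}
\end{lemma}

\begin{proof}
Given $W$ jointly distributed with $\tau'$, form the Markov chain $\tau-\tau'-W$. Then $I(\tau;W)\le I(\tau';W)$, and $\Ex[x_{\tau'}|W]$ estimates $x_\tau$ with $L^2$ error at most $\eta+\sqrt{\mmse(\tau'|W)}$. This and symmetry prove \eqref{eq:Mcont}.

The function $M_\nu$ is nonincreasing. It is convex because one may choose between two variables $W$ by an independent coin and reveal the coin. By \eqref{eq:T1}, applied to the conditional laws of $\tau$ given $W$, we have $M_\nu(0)-M_\nu(r)\le\Delta^2r/2$. If $\nu$ has finite support, then $M_\nu(r)=0$ for $r\ge H(\nu)$, so \eqref{eq:Mcont} shows that $M_\nu(r)\to0$ as $r\to\infty$ for every $\nu$. The properties of $v_\nu$ and the first identity in \eqref{eq:MK} follow. The second follows because $ar+\int_r^\infty v_\nu$ is smallest where $v_\nu$ crosses the level $a$.

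Finally, direct integration gives
\begin{align}\label{eq:kernels}
\ell_\beta(v)=\frac14\int_0^\infty\frac{v\wedge a}{(a+\eps^2/4)^{3/2}}\dif a,\qquad u_\beta(v)=\int_0^\beta(v\wedge s^{-2})\dif s,
\end{align}
and Tonelli's theorem yields \eqref{eq:mixture}.
\end{proof}

\subsection{Gibbs measures}

Now let $T$ and $\beta$ be finite. Independent couplings show that $\phi_\beta\ge0$. If $(\tau,\tau')$ is as in \eqref{eq:Mcont}, then forming the Markov chain $G-\tau-\tau'$ and using data processing and Cauchy--Schwarz gives
\begin{align}\label{eq:phicont}
|\phi_\beta(\nu)-\phi_\beta(\nu')|\le\sqrt n\,\eta .
\end{align}
In particular, $\phi_\beta$ is continuous on $\eP(T)$. For $\mu\in\eP(T)$, let
\[
f_\mu(g)\deq\eps\log\sum_t\mu(t)e^{\beta g\cdot x_t},\qquad g\in\Reals^n .
\]
This function is smooth, convex and Lipschitz. The \emph{Gibbs coupling} for $\mu$ is the pair $(G,\tau)$ in which $\tau$ has conditional law $\sm_{\beta,\mu}$ given $G$.

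\begin{lemma}\label{lem:gibbs}
For all $\mu\in\eP(T)$ and $a\in\Reals^n$,
\begin{align}\label{eq:var}
\Ex f_\mu(G+a)=\max_{\rho\in\eP(T)}\big\{\phi_\beta(\rho)+a\cdot\bar x_\rho-\eps D(\rho\|\mu)\big\}.
\end{align}
For $a=0$ the maximum is attained at $\bsm_{\beta,\mu}$, and the Gibbs coupling attains $\phi_\beta(\bsm_{\beta,\mu})$. Thus
\begin{align}\label{eq:Gid}
\eG_\beta(X;\mu)=\phi_\beta(\bsm_{\beta,\mu})+\eps I(G;\tau)\ge\eF_\beta(X;\mu),
\end{align}
and $\sup_\mu\eF_\beta(X;\mu)=\sup_\nu\phi_\beta(\nu)$.
\end{lemma}

\begin{proof}
Let $\tau\sim\rho$ be coupled with $G$. Apply \eqref{eq:DV} conditionally on $G$ and then use \eqref{eq:golden}:
\[
\Ex f_\mu(G+a)\ge\Ex X_\tau-\eps I(G;\tau)+a\cdot\bar x_\rho-\eps D(\rho\|\mu).
\]
Equality holds when the conditional law of $\tau$ is proportional to $\mu(t)e^{\beta(G+a)\cdot x_t}$. This gives \eqref{eq:var}, the statements about attainment, and \eqref{eq:Gid}. For the last assertion, take $a=0$ and maximize over $\mu$ first.
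\end{proof}

\noindent \citet{CR2026} prove a formula of the form \eqref{eq:var}, with $a=0$, for a functional defined by a limit over tensor powers. The next lemma is the familiar existence of Schr\"odinger potentials.

\begin{lemma}\label{lem:onto}
For every $\nu\in\eP(T)$ there is $\mu\in\eP(T)$ with the same support such that $\bsm_{\beta,\mu}=\nu$.
\end{lemma}

\begin{proof}
Let $S$ be the support of $\nu$. The smooth function $h\mapsto\Ex\log\sum_{t\in S}e^{\beta X_t-h_t}+\langle\nu,h\rangle$ on $\Reals^S$ is unchanged when a constant is added to $h$. On the set $\{\min_th_t=0\}$ it is at least $\langle\nu,h\rangle$, so it attains its minimum. At a minimizer, the vanishing of the gradient says that $\bsm_{\beta,\mu}=\nu$ for $\mu(t)\propto e^{-h_t}$.
\end{proof}

\section{The case of finite $T$}\label{sec:finite}

In this section $T$ and $\beta$ are finite unless stated otherwise. We first prove a one-step estimate and then iterate it over scales to obtain the lower bound. The upper bound and the comparison with $\eS_\beta$ come next, followed by the proofs of the theorems.

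\subsection{Stable measures}

For $\tau\sim\nu$, write $\nu_W$ for the conditional law of $\tau$ given $W$.

\begin{definition}
Let $\sigma>0$. A measure $\nu\in\eP(T)$ is \emph{$\sigma$-stable} if, for every $W$ with finitely many values,
\[
\phi_\beta(\nu)\le\Ex\phi_\beta(\nu_W)+\sigma I(\tau;W).
\]
\end{definition}

\begin{lemma}\label{lem:split}
For every $\nu$ and $\sigma>0$ there is a $W$ with finitely many values such that $\nu_W$ is almost surely $\sigma$-stable and
\[
\Ex\phi_\beta(\nu_W)+\sigma I(\tau;W)\le\phi_\beta(\nu).
\]
\end{lemma}

\begin{proof}
Put $\Theta\deq\phi_\beta-\sigma H$. The left side equals $\Ex\Theta(\nu_W)+\sigma H(\nu)$, and choosing $W$ amounts to writing $\nu$ as a finite mixture. Since $\Theta$ is continuous on the simplex, the convex hull of its graph is compact. The lowest point of this hull above $\nu$ gives a finite mixture that minimizes $\Ex\Theta(\nu_W)$. Comparison with a constant $W$ proves the inequality. If a component of positive weight were not $\sigma$-stable, splitting it further would lower $\Ex\Theta(\nu_W)$, which is impossible.
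\end{proof}

\begin{proposition}\label{prop:stable}
Every $\sigma$-stable measure has variance proxy $\sigma(\sigma+\eps)$.
\end{proposition}

\begin{proof}
Let $\nu$ be $\sigma$-stable, choose $\mu$ by Lemma~\ref{lem:onto}, and set
\[
\lambda\deq\sigma+\eps,\qquad\Lambda(b)\deq\log\sum_t\nu(t)e^{b\cdot x_t},\qquad\Psi(a)\deq\Ex f_\mu(G+a)-\Ex f_\mu(G).
\]
On the support of $\nu$, define $\psi_t\deq\eps\log(\nu(t)/\mu(t))+\Ex f_\mu(G)$. Then \eqref{eq:var} reads
\begin{align}\label{eq:Psi}
\Psi(a)=\max_{\rho\ll\nu}\big\{a\cdot\bar x_\rho+\phi_\beta(\rho)-\langle\rho,\psi\rangle-\eps D(\rho\|\nu)\big\}.
\end{align}
For $a=0$ the maximum is zero and is attained at $\nu$. Hence
\begin{align}\label{eq:tangent}
\phi_\beta(\nu)=\langle\nu,\psi\rangle,\qquad\phi_\beta(\rho)\le\langle\rho,\psi\rangle+\eps D(\rho\|\nu)\quad\text{for all }\rho\ll\nu.
\end{align}

\emph{Step 1: stability bounds $\Lambda$ from above.} Fix $\rho\ll\nu$. For small $p>0$ we can write $\nu=p\rho+(1-p)\rho_p$, where $\rho_p\deq\nu+\frac p{1-p}(\nu-\rho)$ is a probability measure and $D(\rho_p\|\nu)=O(p^2)$. Apply stability to this mixture, and apply \eqref{eq:tangent} to $\nu$ and $\rho_p$:
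\[
\langle\nu,\psi\rangle\le p\,\phi_\beta(\rho)+(1-p)\langle\rho_p,\psi\rangle+\sigma pD(\rho\|\nu)+O(p^2).
\]
Subtract $(1-p)\langle\rho_p,\psi\rangle$, divide by $p$, and let $p\downarrow0$. This gives $\phi_\beta(\rho)-\langle\rho,\psi\rangle\ge-\sigma D(\rho\|\nu)$. By \eqref{eq:Psi} and \eqref{eq:DV},
\begin{align}\label{eq:step1}
\Psi(\lambda b)\ge\max_{\rho\ll\nu}\big\{\lambda b\cdot\bar x_\rho-\lambda D(\rho\|\nu)\big\}=\lambda\Lambda(b).
\end{align}

\emph{Step 2: a Gaussian shift bounds $\Lambda$ from below.} Since $\nu=\Ex\,\sm_{\beta,\mu}$,
\[
e^{\Lambda(b)}=\Ex\sum_t\sm_{\beta,\mu}(t)e^{b\cdot x_t}=\Ex\exp\big\{\beta f_\mu(G+\eps b)-\beta f_\mu(G)\big\}.
\]
For bounded measurable $F$, we have $\log\Ex e^{F(G)}\ge\Ex F(G+a)-\|a\|^2/2$ by \eqref{eq:DV}. The choice $a=\sigma b$ yields
\begin{align}\label{eq:step2}
\eps\Lambda(b)\ge\Psi(\lambda b)-\Psi(\sigma b)-\tfrac12\eps\sigma^2\|b\|^2 .
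\end{align}

\emph{Step 3: iteration.} Eliminate $\Lambda(b)$ between \eqref{eq:step1} and \eqref{eq:step2}, use $1-\eps/\lambda=\sigma/\lambda$, and divide by $\sigma$:
\[
\frac{\Psi(\lambda b)}\lambda\le\frac{\Psi(\sigma b)}\sigma+\frac{\eps\sigma}2\|b\|^2\qquad\text{for all }b.
\]
Let $q\deq\sigma/\lambda<1$. Replacing $b$ by $sb/\lambda$ and multiplying by $\lambda/s$, we get, for every $s>0$,
\[
\frac{\Psi(sb)}s\le\frac{\Psi(qsb)}{qs}+\frac\sigma2(s-qs)\|b\|^2 .
\]
Sum this over $s=\lambda,q\lambda,q^2\lambda,\dots$. Since $\Psi(0)=0$ and $\nabla\Psi(0)=\Ex\nabla f_\mu(G)=\bar x_\nu$, the result is
\[
\frac{\Psi(\lambda b)}\lambda\le b\cdot\bar x_\nu+\frac{\sigma\lambda}2\|b\|^2 .
\]
By \eqref{eq:step1}, the left side is at least $\Lambda(b)$.
\end{proof}

\subsection{A multiscale decomposition and the lower bound}

\begin{proposition}\label{prop:chain}
Let $\tau\sim\nu$ and $0<\theta<1$. For $k\ge0$ put $\sigma_k\deq\theta^k\Delta$ and $\kappa_k\deq\sigma_k(\sigma_k+\eps)$. There are variables $W_1,W_2,\dots$, each with finitely many values, such that
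\[
W^k\deq(W_1,\dots,W_k),\qquad Z_k\deq\Ex[x_\tau|W^k],\qquad r_k\deq I(\tau;W_k|W^{k-1})
\]
satisfy $Z_k\to x_\tau$ in $L^2$ and
\begin{align}\label{eq:chain}
\Ex\|Z_k-Z_{k-1}\|^2\le2\kappa_{k-1}r_k\quad(k\ge1),\qquad\sum_{k\ge1}\sigma_{k-1}r_k\le\frac{\phi_\beta(\nu)}\theta .
\end{align}
\end{proposition}

\begin{proof}
Let $\nu_k$ denote the conditional law of $\tau$ given $W^k$, with $\nu_0=\nu$. For each value of $W^{k-1}$, obtain $W_k$ by applying Lemma~\ref{lem:split} to $\nu_{k-1}$ with parameter $\sigma_k$. Averaging gives
\[
\sigma_kr_k\le\Ex\phi_\beta(\nu_{k-1})-\Ex\phi_\beta(\nu_k).
\]
Since $\phi_\beta\ge0$ and $\sigma_k=\theta\sigma_{k-1}$, summation proves the second inequality in \eqref{eq:chain}.

Each $\nu_k$ has variance proxy $\kappa_k$: for $k\ge1$ by Proposition~\ref{prop:stable}, and for $k=0$ because $\kappa_0\ge\Delta^2$. As $Z_k=\bar x_{\nu_k}$ and $r_k=\Ex D(\nu_k\|\nu_{k-1})$, the first inequality follows from \eqref{eq:T1}. Finally, $\Ex\|x_\tau-Z_k\|^2\le n\kappa_k\to0$.
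\end{proof}

\begin{proposition}\label{prop:lower}
For every $\nu$, we have $\eL_\beta(\nu)\le\phi_\beta(\nu)$.
\end{proposition}

\begin{proof}
The martingale $(Z_k)$ of Proposition~\ref{prop:chain} has orthogonal increments and converges to $x_\tau$. Thus, for all $j\ge0$,
\[
I(\tau;W^j)=\sum_{k\le j}r_k,\qquad\tfrac12\mmse(\tau|W^j)\le\sum_{k>j}\kappa_{k-1}r_k .
\]
Given $a>0$, let $j$ be the number of $k\ge1$ with $\kappa_{k-1}>a$. Using $W^j$ in \eqref{eq:K} gives
\[
K_\nu(a)\le\sum_{k\ge1}(\kappa_{k-1}\wedge a)\,r_k .
\]
Integrate this in $a$ by means of \eqref{eq:mixture} and \eqref{eq:kernels}:
\[
\eL_\beta(\nu)\le\sum_{k\ge1}\ell_\beta(\kappa_{k-1})r_k=\sum_{k\ge1}\sigma_{k-1}r_k\le\frac{\phi_\beta(\nu)}\theta .
\]
Now let $\theta\uparrow1$.
\end{proof}

\subsection{The information in a Gibbs sample and the upper bound}

We use the following case of \citet[Theorem~4.1]{BL1976}: a probability density $e^{-V}$ on $\Reals^n$, with $V$ smooth and $\nabla^2V\succeq\mathrm{Id}$, has covariance matrix at most $\mathrm{Id}$.

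\begin{lemma}\label{lem:info}
Let $(G,\tau)$ be the Gibbs coupling for $\mu$, and let $\nu=\bsm_{\beta,\mu}$. Then $I(G;\tau)\le\beta^2K_\nu(\beta^{-2})$.
\end{lemma}

\begin{proof}
For $y\in\Reals^n$, let $P_y$ have density $\exp\{\beta g\cdot y-\beta f_\mu(g)-A(y)\}$ with respect to the standard Gaussian measure, where $A(y)$ is the normalization. By Bayes' rule, the law of $G$ given $\tau=t$ is $P_{x_t}$. Since $f_\mu$ is convex, $\nabla^2A(y)=\beta^2\operatorname{Cov}(P_y)\preceq\beta^2\mathrm{Id}$. Therefore
\[
D(P_x\|P_y)=A(y)-A(x)-\nabla A(x)\cdot(y-x)\le\tfrac12\beta^2\|x-y\|^2 .
\]
Given any $W$ jointly distributed with $\tau$, form the Markov chain $G-\tau-W$ and put $Y\deq\Ex[x_\tau|W]$. The chain rule, and \eqref{eq:golden} applied conditionally on $W$, give
\begin{align*}
I(G;\tau)&\le I(\tau;W)+I(G;\tau|W)\\
&\le I(\tau;W)+\Ex D(P_{x_\tau}\|P_Y)\le I(\tau;W)+\tfrac12\beta^2\mmse(\tau|W).
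\end{align*}
Take the infimum over $W$.
\end{proof}

\begin{proposition}\label{prop:upper}
For every $\nu$, we have $\phi_\beta(\nu)\le\eU_\beta(\nu)$.
\end{proposition}

\begin{proof}
Fix $0<\theta<1$ and $s>0$. By Lemmas~\ref{lem:gibbs} and~\ref{lem:onto}, $\phi_s(\nu)$ is attained by a Gibbs coupling at inverse temperature $s$. Use this coupling in the definition of $\phi_{\theta s}(\nu)$. By Lemma~\ref{lem:info} and the monotonicity of $K_\nu$,
\[
\phi_s(\nu)-\phi_{\theta s}(\nu)\le\Big(\frac1{\theta s}-\frac1s\Big)s^2K_\nu(s^{-2})\le\frac1\theta\int_{\theta s}^sK_\nu(y^{-2})\dif y .
\]
Also, \eqref{eq:var} and Jensen's inequality give $\phi_s(\nu)\le\eF_s(X;\nu)\le\frac s2\max_t\|x_t\|^2$, which vanishes as $s\downarrow0$. Summing over $s=\beta,\theta\beta,\theta^2\beta,\dots$ and using \eqref{eq:mixture}, we obtain $\phi_\beta(\nu)\le\eU_\beta(\nu)/\theta$. Let $\theta\uparrow1$.
\end{proof}

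\subsection{Comparison with the truncated rate-distortion integral}

\begin{proposition}\label{prop:compare}
Let $T$ be finite or countable, $\nu\in\eP(T)$, and $0<\beta<\infty$. Then
\[
\eS_\beta(\nu)\le2\eL_\beta(\nu),\qquad\eU_\beta(\nu)\le2\sqrt2\,\eS_\beta(\nu),\qquad\eE_\beta(\nu)\le\sqrt3\,\eS_\beta(\nu).
\]
At zero temperature, $\eS_\infty(\nu)\le\frac\pi2\eL_\infty(\nu)$ and $\eU_\infty(\nu)\le2\sqrt2\,\eS_\infty(\nu)$.
\end{proposition}

\begin{proof}
We drop $\nu$ from the notation. If $\delta^2<M(r)$, then $R(\delta^2)\ge r$, since any reproduction $\tau'$ can serve as $W$. If $\delta^2>2M(r)$, then $R(\delta^2)\le r$: take a nearly optimal $W$ and let $\tau'$ be a conditionally independent copy of $\tau$ given $W$, so that $\Ex d^2(\tau,\tau')=2\mmse(\tau|W)$ and $I(\tau;\tau')\le I(\tau;W)$. Computing the area $\eS_\beta$ by horizontal sections now gives, for $0<\beta\le\infty$,
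\begin{align}\label{eq:area}
\int_0^\infty\big(\sqrt{M(y^2)}-\eps y\big)_+\dif y\le\eS_\beta\le\int_0^\infty\big(\sqrt{2M(y^2)}-\eps y\big)_+\dif y .
\end{align}
We may assume $M(0)>0$, since otherwise all the quantities vanish.

\emph{The bound on $\eS_\beta$.} Let $\sigma(r)\deq\ell_\beta(v(r))$, so that $\eL_\beta=\int_0^\infty\sigma$ and $2M(r)=4\int_r^\infty(\sigma^2+\eps\sigma)$. For finite $\beta$, the last integrand in \eqref{eq:area} is positive on an interval $[0,\sqrt{r_1})$. The substitution $r=y^2$ gives
\[
\eS_\beta\le\int_0^{r_1}\Big(\frac1r\int_r^\infty(\sigma^2+\eps\sigma)\Big)^{1/2}\dif r-\frac{\eps r_1}2\le2\eL_\beta
\]
by \eqref{eq:hardy1} in Appendix~\ref{app}. For $\beta=\infty$, the same substitution and \eqref{eq:hardy0} give $\eS_\infty\le\frac\pi2\eL_\infty$.

\emph{The bound on $\eU_\beta$.} We balance the two terms of the Lagrangian, as in \citet{Liu2025,Liu2026}. For $s>0$, let $r(s)$ be the unique solution of $2r=s^2M(r)$. Then $K(s^{-2})\le2r(s)/s^2$ by \eqref{eq:K}. Moreover, a positive $r$ is less than $r(s)$ exactly when $1/s<\sqrt{M(r)/(2r)}$. By \eqref{eq:mixture} and Tonelli's theorem, for $0<\beta\le\infty$,
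\begin{align*}
\eU_\beta\le2\int_0^\beta\frac{r(s)}{s^2}\dif s&=2\int_0^\infty\Big(\sqrt{\frac{M(r)}{2r}}-\eps\Big)_+\dif r\\
&=2\sqrt2\int_0^\infty\big(\sqrt{M(y^2)}-\sqrt2\,\eps y\big)_+\dif y\le2\sqrt2\,\eS_\beta .
\end{align*}

\emph{The bound on $\eE_\beta$.} Let $r_0>0$ solve $M(r_0)=\eps^2r_0$, and put $J\deq\int_0^{r_0}\sqrt{M(r)/r}\dif r$. By \eqref{eq:area}, $J\le2\eS_\beta+\eps r_0$. Since $(\sqrt M)'=-v/\sqrt M$ almost everywhere on $[0,r_0]$, integration by parts gives $\int_0^{r_0}v\sqrt{r/M}\dif r=J/2-\eps r_0$. For any $c>0$ we have $2\sqrt v\le c\sqrt{M/r}+c^{-1}v\sqrt{r/M}$, and so
\begin{align*}
2\eE_\beta\le\int_0^{r_0}2\sqrt{v(r)}\dif r+\beta M(r_0)&\le\Big(c+\frac1{2c}\Big)J+\Big(1-\frac1c\Big)\eps r_0\\
&\le\Big(2c+\frac1c\Big)\eS_\beta+\Big(c+1-\frac1{2c}\Big)\eps r_0 .
\end{align*}
For $c=(\sqrt3-1)/2$, the last two coefficients are $2\sqrt3$ and $0$.
\end{proof}

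\subsection{The proof of Theorem~\ref{thm:main}}

For finite $\beta$, the last two inequalities in \eqref{eq:main} are Propositions~\ref{prop:lower} and~\ref{prop:upper}. For the first, observe that $u_\beta(v)=\min_{\lambda\ge\eps}\{\lambda-\eps+v/\lambda\}$. The choice $\lambda=\ell_\beta(v)+\eps$ gives $u_\beta(v)\le2\ell_\beta(v)$. As $\beta\uparrow\infty$, the kernels $\ell_\beta$ and $u_\beta$ increase to $\ell_\infty$ and $u_\infty$, and $0\le\phi_\infty-\phi_\beta\le\eps\log|T|$. Thus \eqref{eq:main} also holds for $\beta=\infty$. Lemma~\ref{lem:gibbs} gives \eqref{eq:mainsup}. Optimality is shown in Sections~\ref{ssec:rem} and~\ref{ssec:ball}.

\subsection{The proofs of Theorems~\ref{thm:fixed} and~\ref{thm:constants}}

Let $B$ be the convex hull of $\{x_t\}$. For a probability measure $P$ on $B$, put
\[
c_s(t,P)\deq-s^{-2}\log\int e^{-s^2\|x_t-y\|^2/2}P(\mathrm dy)\in[0,\Delta^2/2].
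\]
This is convex in $P$ and jointly continuous in $(s,P)$ for the weak topology. By data processing, $K_\nu(s^{-2})$ is the infimum of $s^{-2}I(\tau;Y)+\frac12\Ex\|x_\tau-Y\|^2$ over $B$-valued $Y$. By \eqref{eq:golden}, $I(\tau;Y)=\min_P\Ex D(P_{Y|\tau}\|P)$. Minimizing over $P_{Y|\tau}$ first, by means of \eqref{eq:DV}, gives the classical formula
\[
K_\nu(s^{-2})=\inf_P\langle\nu,c_s(\cdot,P)\rangle .
\]
Fix $\eta>0$ and a weakly dense sequence of measures on $B$. Let $Q_s$ be its first member that comes within $\eta/(1+s^2)$ of this infimum. This family is measurable, so \eqref{eq:mixture} implies
\begin{align}\label{eq:Udual}
\eU_\beta(\nu)=\inf_Q\langle\nu,\Gamma_{\beta,Q}\rangle,\qquad0<\beta\le\infty .
\end{align}
The infimum may be restricted to the convex set of families for which $\Gamma_{\beta,Q}$ is finite on $T$. Indeed, replacing $Q_s$ by $|T|^{-1}\sum_t\delta_{x_t}$ for all $s>s_0$ makes it finite, and increases it by at most $(\log|T|)/s_0$.

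By the minimax theorem of \citet{Fan1953}, $\max_x\inf_y=\inf_y\max_x$ for a real function that is concave and continuous in $x$ on a compact convex set and convex in $y$ on a convex set. Hence, for finite $\beta$ and $c\in\{\frac12,1\}$,
\[
\max_{\nu\ll\mu}\{c\,\eU_\beta(\nu)-\eps D(\nu\|\mu)\}=\inf_Q\max_{\nu\ll\mu}\{\langle\nu,c\,\Gamma_{\beta,Q}\rangle-\eps D(\nu\|\mu)\}=\inf_Q\Phi_\beta(c\,\Gamma_{\beta,Q};\mu).
\]
Together with \eqref{eq:main} and \eqref{eq:var}, this proves \eqref{eq:fixedF}. The same theorem gives
\begin{align}\label{eq:mm}
\sup_\nu\eU_\infty(\nu)=\inf_Q\max_t\Gamma_{\infty,Q}(t).
\end{align}

For \eqref{eq:fixedG}, let $(G,\tau)$ be the Gibbs coupling, $\nu\deq\bsm_{\beta,\mu}$ and $\eG\deq\eG_\beta(X;\mu)$. By \eqref{eq:Gid}, \eqref{eq:main}, Lemma~\ref{lem:info} and \eqref{eq:MK},
\[
\eG\le\int_0^\infty\big[u_\beta(v_\nu)+(\beta v_\nu\wedge\eps)\big]\dif r=2\eE_\beta(\nu).
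\]
In the other direction, Gaussian integration by parts gives
\[
\eG=\Ex[G\cdot\nabla f_\mu(G)]=\Ex\operatorname{tr}\nabla^2f_\mu(G)=\beta\mmse(\tau|G).
\]
Taking $W=G$ in \eqref{eq:K}, we get $K_\nu(2\eps^2)\le2\eps^2I(G;\tau)+\eps\eG/2$. Insert this in \eqref{eq:Gid}:
\[
\tfrac54\,\eG\ge\eL_\beta(\nu)+\tfrac12\beta K_\nu(2\eps^2)=\int_0^\infty\big[\ell_\beta(v_\nu)+(\tfrac12\beta v_\nu\wedge\eps)\big]\dif r .
\]
Where $v_\nu\le\eps^2$, the integrand is at least $\beta v_\nu$, because $\ell_\beta\ge u_\beta/2$. Elsewhere it is at least $\ell_\beta(v_\nu)+\eps/2\ge\sqrt{v_\nu}$. This completes the proof of Theorem~\ref{thm:fixed}.

Inequality \eqref{eq:constants} follows from \eqref{eq:mainsup} and Proposition~\ref{prop:compare}. Inequality \eqref{eq:constantsG} follows from \eqref{eq:Gid}, \eqref{eq:fixedG} and the same proposition. The optimality claimed in Theorem~\ref{thm:constants} is shown in Sections~\ref{ssec:two} and~\ref{ssec:sum}.

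\subsection{The proof of Theorem~\ref{thm:subg}}

Let $(x_t)_{t\in T}$ be finitely many vectors in $\Reals^n$, and let $\tau\sim\nu$ be coupled with $\xi$ in any way. We claim that
\begin{align}\label{eq:subg}
\Ex[\xi\cdot x_\tau]-\eps I(\xi;\tau)\le2\phi_\beta(\nu).
\end{align}
The hypothesis implies $\Ex\xi=0$, so this is trivial if all the $x_t$ coincide. Otherwise take the variables of Proposition~\ref{prop:chain}, conditionally independent of $\xi$ given $\tau$, and set
\[
y_k\deq\Ex[\xi\cdot(Z_k-Z_{k-1})],\qquad V_j\deq\sum_{k=1}^j\frac{Z_k-Z_{k-1}}{\sigma_{k-1}+\eps},\qquad p_j\deq\sum_{k=1}^j\frac{y_k-\sigma_{k-1}r_k}{\sigma_{k-1}+\eps}.
\]
The vector $V_j$ is a function of $W^j$. We have
\[
p_j\le\Ex\big[\xi\cdot V_j-\tfrac12\|V_j\|^2\big]\le I(\xi;W^j)\le I(\xi;\tau)\wedge\sum_{k\le j}r_k .
\]
The first step uses \eqref{eq:chain} and orthogonality of the increments. The second applies \eqref{eq:DV} to the conditional law of $\xi$ given $W^j$, and the third is data processing. Summation by parts now gives
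\begin{align*}
\sum_{k=1}^m(y_k-\sigma_{k-1}r_k)&=\eps p_m+\sigma_{m-1}p_m+\sum_{j=1}^{m-1}(\sigma_{j-1}-\sigma_j)p_j\le\eps I(\xi;\tau)+\sum_{k=1}^m\sigma_{k-1}r_k .
\end{align*}
As $m\to\infty$, $\sum_{k\le m}y_k\to\Ex[\xi\cdot x_\tau]$. Using \eqref{eq:chain} and letting $\theta\uparrow1$ proves \eqref{eq:subg}. Letting $\beta\to\infty$ then gives $\Ex[\xi\cdot x_\tau]\le2\phi_\infty(\nu)$.

We finish with the duality observed by \citet{vH2025}. If $f(z)=\max_{t\in T}(z\cdot x_t+h_t)$, let $\tau$ be a maximizing index at $z=\xi$, and let $\nu$ be its law. Then
\[
\Ex f(\xi)\le2\phi_\infty(\nu)+\langle\nu,h\rangle=\sup_{\tau'\sim\nu}\Ex[2G\cdot x_{\tau'}+h_{\tau'}]\le\Ex f(2G).
\]
Every convex function on $\Reals^n$ is an increasing limit of such maxima, so monotone convergence completes the proof.

\section{The case of countable $T$}\label{sec:countable}

\subsection{The proof of Theorem~\ref{thm:countable}}

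Let finite sets $T_k$ increase to $T$. We show that the suprema of $\eF_\beta$, $\eG_\beta$ and $\eL_\beta$ do not change when restricted to finitely supported measures.

Given $\mu$, put $\mu_k\deq\mu(\cdot|T_k)$ for large $k$. Monotone convergence and $\mu(T_k)\to1$ give $s\eF_s(X;\mu_k)\to s\eF_s(X;\mu)$ for all $s>0$. The limit is finite by Jensen's inequality, because the variances of the $X_t$ are bounded. Almost surely, $s\mapsto\log\langle\mu,e^{sX}\rangle$ is finite, smooth and convex. Its difference quotients are monotone and integrable, so $s\eF_s(X;\mu)$ is differentiable with derivative $\eG_s(X;\mu)$; the same holds for $\mu_k$. When differentiable convex functions converge to a differentiable limit, their derivatives converge. Thus $\eG_\beta(X;\mu_k)\to\eG_\beta(X;\mu)$ as well.

Given $\tau\sim\nu$, let $\tau_k$ equal $\tau$ when $\tau\in T_k$ and a fixed point of $T_1$ otherwise, and let $\nu^{(k)}$ be its law. Then $\Ex d^2(\tau,\tau_k)\to0$. By \eqref{eq:Mcont} and \eqref{eq:K}, $K_{\nu^{(k)}}\to K_\nu$ uniformly. Fatou's lemma in \eqref{eq:mixture} gives
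\begin{align}\label{eq:fatou}
\eL_\beta(\nu)\le\liminf_{k\to\infty}\eL_\beta(\nu^{(k)}),\qquad0<\beta\le\infty .
\end{align}

For a finitely supported measure, the functionals $\eF_\beta,\eG_\beta,\eL_\beta,\eU_\beta,\eE_\beta$ depend only on the process restricted to the support. The finite case therefore yields \eqref{eq:mainsup} and
\[
\sup_\mu\eF_\beta(X;\mu)\le\sup_\mu\eG_\beta(X;\mu)\le2\sup_\nu\eE_\beta(\nu).
\]
Proposition~\ref{prop:compare}, which covers countable $T$, turns these into \eqref{eq:constants} and \eqref{eq:constantsG}.

\begin{remark}
Inequality \eqref{eq:main} also holds in the setting of \citet{Liu2026}, where $x_t=t\in\Reals^n$ and $\nu$ is any law with finite second moment. The proofs of \eqref{eq:Mcont} and \eqref{eq:phicont} apply there, so we may approximate $\tau$ in $L^2$ by variables with finitely many values. Then $M_\nu$ is a uniform limit, so it is continuous and vanishes at infinity, and \eqref{eq:mixture} remains valid. For finite $\beta$ both weights in \eqref{eq:mixture} have finite mass, and all terms of \eqref{eq:main} converge. The case $\beta=\infty$ follows because \eqref{eq:phicont} is uniform in $\beta$.
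\end{remark}

\subsection{The proof of Corollary~\ref{cor:zero}}

We have $\eU_\infty(\nu)=2\eL_\infty(\nu)=\int_0^\infty\sqrt{2|M_\nu'(r)|}\dif r$. For finite $T$, $\sup_\nu\phi_\infty(\nu)=\Ex\max_tX_t$, so \eqref{eq:zero1} follows from \eqref{eq:main}. For countable $T$, use in addition \eqref{eq:fatou} and $\Ex\max_{t\in T_k}X_t\uparrow\Ex\sup_{t\in T}X_t$. Proposition~\ref{prop:compare} then gives \eqref{eq:zero2}, and the formula with $\Gamma_{\infty,Q}$ is \eqref{eq:mm}. Optimality is shown in Sections~\ref{ssec:rem}, \ref{ssec:ball} and~\ref{ssec:sum}.

\section{Examples: The extremal processes}\label{sec:examples}

All index sets in this section are finite, and $\beta$ is fixed.

\subsection{The Random Energy Model}\label{ssec:rem}

Fix $v>0$. Let $T=\{1,\dots,n\}$ with $n$ a power of two, and let $X_t=\sqrt{2v\log n}\,G_t$. In our normalization, the formula for the free energy of the REM \citep[Chapter~9]{Bovier2006} says that $\eF_\beta(X;\mu)/\log n\to u_\beta(v)$ for the uniform measure $\mu$. Likewise, $\Ex\max_tX_t/\log n\to2\sqrt v$. Hence, for $0<\beta\le\infty$,
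\[
\sup_\nu\phi_\beta(\nu)\ge(u_\beta(v)-o(1))\log n .
\]
For any $\nu$, the function $v_\nu$ vanishes beyond $\log n$ and has integral $M_\nu(0)/2\le v\log n$. If $w$ is concave and nondecreasing with $w(0)=0$, Jensen's inequality gives
\[
\int_0^\infty w(v_\nu(r))\dif r\le w(v)\log n .
\]
With $w=u_\beta$, we conclude that $\sup_\nu\phi_\beta(\nu)/\sup_\nu\eU_\beta(\nu)\to1$. In fact, any such $w$ that can replace $u_\beta$ in the upper bound of \eqref{eq:main} must satisfy $w\ge u_\beta$ everywhere.

\subsection{Euclidean balls}\label{ssec:ball}

We use Shannon's bound \citep[Chapter~10]{CT2006}: if $Z\sim N(0,h^2\mathrm{Id})$ in $\Reals^n$, then any random vector $Y$ satisfies
\begin{align}\label{eq:shannon}
\Ex\|Z-Y\|^2\ge nh^2e^{-2I(Z;Y)/n}.
\end{align}
Fix $h>0$. Let $T$ be a finite $h/2$-net of the ball $\{\|t\|\le h\sqrt n\}$, contained in that ball, and let $X_t=G\cdot t$.

For any random index $\tau$, put $\varrho\deq(1-e^{-2I(G;\tau)/n})^{1/2}$. By \eqref{eq:shannon}, $\Ex\|\Ex[G|\tau]\|^2\le n\varrho^2$, and so $\Ex X_\tau\le nh\varrho$ by Cauchy--Schwarz; compare \citet{BWO2023}. Therefore
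\[
\frac1n\sup_\nu\phi_\beta(\nu)\le p(h)\deq\sup_{0\le\varrho<1}\Big\{h\varrho+\frac\eps2\log(1-\varrho^2)\Big\}\le h .
\]
For $\eps>0$, the maximizer satisfies $h(1-\varrho^2)=\eps\varrho$, that is, $h\varrho=\ell_\beta(h^2)$. Thus $p'(h)=\ell_\beta(h^2)/h$, and since $p(0)=0$,
\[
p(h)=\int_0^\infty\ell_\beta(h^2e^{-2r})\dif r .
\]
This formula also holds for $\eps=0$, when both sides equal $h$.

Now let $Z\sim N(0,h^2\mathrm{Id})$, let $\tau$ be a point of $T$ nearest to the projection of $Z$ onto the ball, and let $\nu$ be the law of $\tau$. Since $\Ex(\|G\|-\sqrt n)^2\le\Ex(\|G\|^2-n)^2/n=2$, we have $\Ex\|Z-\tau\|^2\le4h^2$. The proof of \eqref{eq:Mcont}, combined with \eqref{eq:shannon}, gives $\sqrt{M_\nu(nr)}\ge h\sqrt n\,e^{-r}-2h$. It follows that
\[
\frac{K_\nu(a)}n\ge\inf_{r\ge0}\Big\{ar+\frac{h^2}2e^{-2r}\Big\}-\frac{2h^2}{\sqrt n}=\int_0^\infty(h^2e^{-2r}\wedge a)\dif r-\frac{2h^2}{\sqrt n}.
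\]
By Fatou's lemma, \eqref{eq:mixture} and \eqref{eq:kernels},
\[
\liminf_{n\to\infty}\frac{\eL_\beta(\nu)}n\ge p(h),\qquad\liminf_{n\to\infty}\frac{\eU_\beta(\nu)}n\ge\int_0^\infty u_\beta(h^2e^{-2r})\dif r=h\int_0^\infty u_{\beta h}(e^{-2r})\dif r .
\]
The first estimate shows that $\sup\phi_\beta/\sup\eL_\beta\to1$ as $n\to\infty$, for every $h$. The last integral tends to $2$ as $h\to\infty$. So the ratio $\sup\phi_\beta/\sup\eU_\beta$, and with it $\sup\eL_\beta/\sup\eU_\beta$, comes arbitrarily close to $1/2$. Together with Section~\ref{ssec:rem}, this proves the optimality claims for Theorem~\ref{thm:main} and \eqref{eq:zero1}.

\subsection{Two points}\label{ssec:two}

Let $\beta<\infty$, $T=\{-1,1\}$ and $X_t=htG_1$. By Jensen's inequality, $\sup_\mu\eF_\beta(X;\mu)\le\beta h^2/2$. For uniform $\nu$ and $0\le y<\sqrt2$, we have $R_\nu(h^2y^2)=\log2-H_2(y^2/4)>0$, where $H_2$ is the binary entropy function \citep[Chapter~10]{CT2006}. For $y\ge\sqrt2$ it vanishes. By monotone convergence, as $h\downarrow0$,
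\[
\frac{\eS_\beta(\nu)}{\beta h^2}=\int_0^{\sqrt2}\Big(\frac{\sqrt{\log2-H_2(y^2/4)}}{\beta h}\wedge y\Big)\dif y\longrightarrow\int_0^{\sqrt2}y\dif y=1 .
\]
Hence the constant $1/2$ in \eqref{eq:constants} cannot be increased.

\subsection{Sums of Random Energy Models}\label{ssec:sum}

Fix $q>1$ and an integer $m\ge1$, and let $N$ be large. For $1\le k\le m$, put
\[
a_k\deq(q^2-1)q^{-2k},\qquad n_k\deq\big\lfloor\exp\{N(1-q^{-2})q^{2k}\}\big\rfloor .
\]
Let $T=\prod_{k=1}^m\{0,\dots,n_k-1\}$ and $X_t=\sum_k\sqrt{a_k}\,G^{(k)}_{t_k}$, where $G_0^{(k)}=0$ and all other $G^{(k)}_i$ are independent standard Gaussians. The maximum splits over the coordinates, so as $N\to\infty$,
\[
\Ex\max_tX_t=(1+o(1))\sum_{k=1}^m\sqrt{2a_k\log n_k}=(1+o(1))\,m\sqrt{2N}\,\frac{q^2-1}q .
\]
Let $\tau$ have any law $\nu$, and let $0\le j\le m$. The reproduction $(\tau_1,\dots,\tau_j,0,\dots,0)$ lies in $T$, is within distance $q^{-j}$ of $\tau$, and has entropy at most $Nq^{2j}$. It is constant for $j=0$ and exact for $j=m$. Hence
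\[
\eS_\infty(\nu)\le\sqrt N\Big(\sum_{j=1}^m(q^{-j+1}-q^{-j})q^j+1\Big)=\sqrt N\big(m(q-1)+1\big).
\]
Letting $N\to\infty$ and then $m\to\infty$, we see that the upper constant in \eqref{eq:zero2} must be at least $\sqrt2(q+1)/q$. This tends to $2\sqrt2$ as $q\downarrow1$.

For finite $\beta$, replace $X$ by $hX$. With $\mu$ uniform, $\eF_\beta(hX;\mu)\ge h\,\Ex\max_tX_t-\eps\log|T|$, while $\eS_\beta(\nu)$ for $hX$ is at most $h$ times $\eS_\infty(\nu)$ for $X$. Letting $h\to\infty$ shows that the constant $2\sqrt2$ in \eqref{eq:constants} cannot be decreased.

\appendix
\section{An integral inequality}\label{app}
\setcounter{proposition}{0}
\renewcommand{\theproposition}{\Alph{section}.\arabic{proposition}}
\renewcommand{\theHproposition}{\Alph{section}.\arabic{proposition}}

\begin{proposition}
Let $\sigma:[0,\infty)\to[0,\infty)$ be nonincreasing and right-continuous. Then
\begin{align}\label{eq:hardy0}
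\int_0^\infty\Big(\frac1r\int_r^\infty\sigma^2\Big)^{1/2}\dif r\le\frac\pi2\int_0^\infty\sigma,
\end{align}
and for all $\eps,r_1>0$,
\begin{align}\label{eq:hardy1}
\int_0^{r_1}\Big(\frac1r\int_r^\infty(\sigma^2+\eps\sigma)\Big)^{1/2}\dif r\le\frac{\eps r_1}2+2\int_0^\infty\sigma .
\end{align}
\end{proposition}

\begin{proof}
We may assume that $\sigma$ is integrable. Then $\sigma(r)=\omega((r,\infty))$ for a finite measure $\omega$ on $(0,\infty)$, and
\[
b(r)\deq\int_r^\infty\sigma=\int(h-r)_+\,\omega(\mathrm dh).
\]
Minkowski's inequality gives
\begin{align}\label{eq:mink}
\|\sigma\|_{L^2(r,\infty)}\le\int\sqrt{(h-r)_+}\,\omega(\mathrm dh).
\end{align}
Since $\int_0^h\sqrt{(h-r)/r}\dif r=\pi h/2$, this proves \eqref{eq:hardy0}.

Replacing $\sigma(r)$ by $\sigma(r_1r)/\eps$ reduces \eqref{eq:hardy1} to the case $\eps=r_1=1$. Split $\sigma=\sigma_1+\sigma_2$ according to the restrictions of $\omega$ to $(0,\pi^{-2})$ and $[\pi^{-2},\infty)$. By monotonicity, $\|\sigma_2\|^2_{L^2(r,\infty)}\le\sigma_2(r)b(r)$. The triangle inequality, \eqref{eq:mink} for $\sigma_1$, and $\sqrt{xy}\le x+y/4$ give
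\begin{align*}
\Big(\int_r^\infty(\sigma^2+\sigma)\Big)^{1/2}&\le\|\sigma_1\|_{L^2(r,\infty)}+\sqrt{b(r)(1+\sigma_2(r))}\\
&\le\int_{(0,\pi^{-2})}\sqrt{(h-r)_+}\,\omega(\mathrm dh)+b(r)+\frac{1+\sigma_2(r)}4 .
\end{align*}
Multiply by $r^{-1/2}$ and integrate over $(0,1)$. The right side becomes $\frac12+\int c(h)\,h\,\omega(\mathrm dh)$, where
\[
c(h)=\begin{cases}\frac\pi2+\frac43\sqrt h,&0<h<\pi^{-2},\\[2pt]
\frac43\sqrt h+\frac1{2\sqrt h},&\pi^{-2}\le h\le1,\\[2pt]
2-\frac1{6h},&h>1.\end{cases}
\]
In the first range, $c(h)\le\frac\pi2+\frac4{3\pi}=1.995\ldots<2$. In the second, $c$ is a convex function of $\sqrt h$ with endpoint values $\frac\pi2+\frac4{3\pi}$ and $\frac{11}6$. Thus $c\le2$ everywhere. Since $\int h\,\omega(\mathrm dh)=\int_0^\infty\sigma$, the proof is complete.
\end{proof}

\end{document}
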